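\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{yhmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Of}{\mathcal{O}}
\newcommand{\Uqcap}{\wideparen{U_q}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\htt}{ht}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Category $\Of$ for quantum Arens-Michael envelopes]{Category $\Of$ for quantum Arens-Michael envelopes without central characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

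\begin{abstract}
Dupr\'e proved that category $\Of$ for a quantized enveloping algebra is equivalent to a category of coadmissible modules over its non-archimedean Arens-Michael envelope. We give a short proof which uses no Verma modules, composition series or central characters. The Fr\'echet-Stein property of the envelope, on which the statement rests, is also proved directly. The argument works in any residue characteristic, and shows that the analytic category is characterised by a single density condition.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
Fr\'echet-Stein algebras and their coadmissible modules were introduced by Schneider and Teitelbaum \cite{ST} as a framework for locally analytic representation theory. One example is the Arens-Michael envelope of the enveloping algebra of a split reductive $p$-adic Lie algebra, and Schmidt \cite{Schmidt} showed that extension of scalars identifies the BGG category $\Of$ with an explicit category of coadmissible modules over it. Dupr\'e \cite{Dupre} constructed a quantum version $\Uqcap$ of this envelope, together with a category $\hat{\Of}$ of coadmissible $\Uqcap$-modules. His main theorem \cite[Theorem 5.6]{Dupre} says that $M\mapsto\Uqcap\otimes_{U_q}M$ is an equivalence from the category $\Of$ of $U_q$ to $\hat{\Of}$. The quasi-inverse takes a module $\M$ to the sum $\M^{\sss}$ of its weight spaces.

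The main difficulty is to show that $\M^{\sss}$ is finitely generated. Following Schmidt, Dupr\'e develops a theory of analytic Verma modules and highest weight modules, and splits $\M$ into blocks using the centre of $U_q$. He then proves that each block has finite length, and finally that only finitely many blocks occur.

We prove the same theorem without any of these steps, see Theorem \ref{main}. The module $\M$ is a limit of finitely generated Banach modules $\M^{(n)}$. Submodules of $\M^{(n)}$ are closed, so $\M^{(n)}$ is generated by finitely many weight vectors. These generate an object of $\Of$. Since an expansion as a series of weight vectors is unique, $\M^{(n)}$ is exactly the completion of this object. Passing from level $n+1$ to level $n$ then changes the norm but not the weight spaces, so the object is independent of $n$ and equals $\M^{\sss}$. The proof also shows that the conditions defining $\hat{\Of}$ all follow from a weaker one: that the $U_q^+$-finite weight vectors span a dense subspace.

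No result of \cite{Dupre} is assumed. In particular we reprove that $\Uqcap$ is Fr\'echet-Stein, see Theorem \ref{FS}. For this we rescale the root vectors so that they span lattices which are commutative modulo the uniformizer. This replaces the integral PBW theorem and the noncommutative Artin-Rees arguments of \cite[Section 4]{Dupre}. It also removes the assumption made there that the residue characteristic is not $2$, nor $3$ in type $G_2$.

Several ingredients have precedents. The closest to our overall plan is the work of Pe\~na V\'azquez \cite{PV}, who proves an equivalence at each Banach level and then passes to the limit. He treats algebras with an inner grading and a finite dimensional Cartan part, such as rational Cherednik algebras, and his Banach level argument goes through Verma modules and Jordan-H\"older series. Uniqueness of weight expansions goes back to F\'eaux de Lacroix \cite{Feaux}. Its quantum form is in \cite[Section 5.1]{Dupre}, where the method of bounded interpolation is credited to Wadsley; in Lemma \ref{unique} we merely replace an inductive construction by a closed formula. Lemma \ref{completion} is the quantum counterpart of results of Mann \cite[Section 2.2]{Mann}. The two-step flatness argument of Section \ref{FS} is that of \cite[Section 4]{ST} and \cite[Section 6]{AW}, also used in \cite{Dupre}. The choice of degrees in Lemma \ref{degrees} is an instance of re-filtering \cite{BGL}, and Dupr\'e rescales generators in a similar way for quantized coordinate rings \cite[Section 4.9]{Dupre}.

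\subsection{Structure of the paper}
Section 2 states the standard results that we quote. Section 3 proves that $\Uqcap$ is Fr\'echet-Stein. Section 4 proves the equivalence.

\subsection{Conventions and notation}
Let $L$ be a complete discretely valued field of characteristic $0$, with ring of integers $R$, uniformizer $\pi$ and residue field $k$. A hat on an $R$-module denotes $\pi$-adic completion. Modules are left modules, while `Noetherian' and `flat' for rings and ring maps are meant on both sides.

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_1,\dots,\alpha_\ell$ and weight lattice $P$, and put $Q^+=\sum_i\Z_{\geq0}\alpha_i$. The invariant form is normalised as usual, so that $d_i=\langle\alpha_i,\alpha_i\rangle/2\in\{1,2,3\}$. A weight $\lambda\in P$ is determined by the integers $\lambda_i=\langle\lambda,\alpha_i\rangle/d_i$. Let $d$ be the least positive integer with $d\langle P,P\rangle\subseteq\Z$. We fix $q^{1/d}\in1+\pi R$ such that $q$ is not a root of unity, and set $q_i=q^{d_i}$. The group ring of $P$ over a ring $S$ is written $S[P]$, with basis $(K_\mu)_{\mu\in P}$.

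\section{Preliminaries}

\subsection{The quantum group and its envelope}\label{Uq}
The algebra $U_q$ is generated over $U_q^0=L[P]$ by elements $E_i,F_i$ ($1\leq i\leq\ell$), subject to the quantum Serre relations and
\begin{gather*}
K_\mu E_iK_{-\mu}=q^{\langle\mu,\alpha_i\rangle}E_i,\qquad K_\mu F_iK_{-\mu}=q^{-\langle\mu,\alpha_i\rangle}F_i,\\
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}}.
\end{gather*}
The $E_i$ generate a subalgebra $U_q^+$ and the $F_i$ a subalgebra $U_q^-$. We use the following facts, for which see \cite[Chapter I.6]{BG} or \cite[Sections 9 and 10]{DP}.
\begin{enumerate}
\item $U_q$ is Noetherian, and multiplication $U_q^-\otimes_LU_q^0\otimes_LU_q^+\to U_q$ is bijective.
\item There are an ordering $\beta_1,\dots,\beta_N$ of the positive roots and elements $E_{\beta_j}\in U_q^+$ of weight $\beta_j$ such that the ordered monomials $E_{\beta_1}^{r_1}\cdots E_{\beta_N}^{r_N}$ form a basis of $U_q^+$.
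\item (Levendorskii-Soibelman relations.) For $i<j$ there is $c\in\Z$ such that $E_{\beta_j}E_{\beta_i}-q^cE_{\beta_i}E_{\beta_j}$ is an $L$-linear combination of ordered monomials of weight $\beta_i+\beta_j$ in $E_{\beta_{i+1}},\dots,E_{\beta_{j-1}}$.
\end{enumerate}
The automorphism exchanging $E_i$ with $F_i$ and $K_\mu$ with $K_{-\mu}$ gives elements $F_{\beta_j}\in U_q^-$ with the corresponding properties. Put
$$
(x_1,\dots,x_{2N})=(F_{\beta_1},\dots,F_{\beta_N},E_{\beta_1},\dots,E_{\beta_N}),\qquad x^{\br}=x_1^{r_1}\cdots x_{2N}^{r_{2N}}.
$$
Then the $x^{\br}K_\mu$, for $\br\in\Z_{\geq0}^{2N}$ and $\mu\in P$, form a basis of $U_q$.

\begin{definition}[{\cite[Section 3.1]{Dupre}}]
Let $U_n\subset U_q$ be the $R$-subalgebra generated by all $K_\mu$, $\pi^nE_i$ and $\pi^nF_i$. The \emph{quantum Arens-Michael envelope} is the Fr\'echet algebra $\Uqcap=\varprojlim_n(\widehat{U_n}\otimes_RL)$.
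\end{definition}

\subsection{Coadmissible modules}\label{coad}
A Fr\'echet algebra $A$ is \emph{Fr\'echet-Stein} if it is the limit of a tower of Noetherian Banach algebras $A_n$ whose transition maps are flat with dense image. An $A$-module is \emph{coadmissible} if it has the form $\M=\varprojlim\M^{(n)}$, where $\M^{(n)}$ is a finitely generated $A_n$-module and the transition maps induce isomorphisms $A_n\otimes_{A_{n+1}}\M^{(n+1)}\cong\M^{(n)}$. We quote four general results.
\begin{enumerate}
\item A finitely generated module over a Noetherian Banach algebra has a canonical Banach topology, namely the quotient topology from any finite free module mapping onto it. Its submodules are closed, and homomorphisms between such modules are continuous \cite[Proposition 2.1]{ST}.
\item If $\M$ is coadmissible, then $\M^{(n)}\cong A_n\otimes_A\M$ and the map $\M\to\M^{(n)}$ has dense image. Finitely presented $A$-modules are coadmissible \cite[Section 3]{ST}.
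\item A ring which is complete for a separated exhaustive $\Z$-filtration is Noetherian if its graded ring is \cite[Section 1]{ST}.
\item If $S\to T$ is a filtered homomorphism of rings as in (iii), with $\gr S$ and $\gr T$ Noetherian, and if $\gr S\to\gr T$ is flat, then $S\to T$ is flat \cite[Proposition 1.2]{ST}.
\end{enumerate}
A coadmissible module carries the inverse limit topology. Two interleaved towers give the same coadmissible modules with the same topologies, as one sees by extending scalars along the interleaving maps. We are therefore free to choose a convenient tower for $\Uqcap$.

\section{The Fr\'echet-Stein structure}

\subsection{Degrees for the root vectors}\label{degrees}
We first arrange that the error terms in all the commutation relations have lower degree.

\begin{lem}
There are positive integers $w_1,\dots,w_{2N}$ and integers $c_{ij}$ such that, for all $i<j$,
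\begin{equation}\label{rel}
x_jx_i-q^{c_{ij}}x_ix_j\in\sum_{w\cdot\br<w_i+w_j}\ \sum_{\mu\in P}L\,x^{\br}K_\mu.
\end{equation}
\end{lem}

\begin{proof}
Let $D=2\max_j\htt\beta_j$, and give both $E_{\beta_j}$ and $F_{\beta_j}$ the degree $D^{N+1}\htt\beta_j+D^j$. Define the degree and the height of a monomial by summing over its root vector factors. A monomial of height $h\leq D$ has at most $D$ such factors. So if it only involves the roots $\beta_1,\dots,\beta_s$, its degree is at most $D^{N+1}h+D^{s+1}$.

A product of two root vectors attached to $\beta_i$ and $\beta_j$ has height $h=\htt\beta_i+\htt\beta_j\leq D$ and degree $D^{N+1}h+D^i+D^j$. If both are $E$'s or both are $F$'s, with $i<j$, the error terms in \ref{Uq}(iii) have height $h$ and only involve $\beta_1,\dots,\beta_{j-1}$. Their degree is thus at most $D^{N+1}h+D^j$. In the remaining case, expand $E_{\beta_j}$ and $F_{\beta_i}$ as words in the simple generators. The defining relations show that $[E_{\beta_j},F_{\beta_i}]$ is a combination of basis elements of height at most $h-2$, and these have degree at most $D^{N+1}(h-1)$.
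\end{proof}

\subsection{A tower with commutative reductions}\label{tower}
Choose $n_0\geq0$ such that $\pi^{n_0}$ multiplies each of the finitely many coefficients in the relations \eqref{rel} into $\pi R$. From now on $n\geq n_0$. Put $y_j=\pi^{nw_j}x_j$, and let $B_n$ be the free $R$-module with basis the $y^{\br}K_\mu$.

\begin{lem}
$B_n$ is an $R$-subalgebra of $U_q$, and $B_n/\pi B_n$ is the commutative polynomial ring $k[P][Y_1,\dots,Y_{2N}]$ on the images $Y_j$ of the $y_j$. Moreover $\Uqcap=\varprojlim A_n$, where $A_n=\widehat{B_n}\otimes_RL$.
\end{lem}

\begin{proof}
Multiplying \eqref{rel} by $\pi^{n(w_i+w_j)}$ gives
$$
y_jy_i-q^{c_{ij}}y_iy_j\in\sum_{w\cdot\br<w_i+w_j}\ \sum_{\mu\in P}\pi R\,y^{\br}K_\mu.
$$
Also, the $K_\mu$ commute with the $y_j$ up to powers of $q$. So any word in the $y_j$ can be put in order, at the cost of a power of $q$ and an $R[P]$-combination of words of smaller degree. By induction on the degree it lies in $B_n$, which is therefore a subalgebra. Since $q\equiv1\pmod\pi$, all the generators commute modulo $\pi$, and the description of $B_n/\pi B_n$ follows.

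Each of the algebras $U_n$ and $B_n$ contains $R[P]$ and spans $U_q$ over $L$. Hence it contains the generators of all sufficiently late members of the other family. The two families are thus interleaved and give the same limit.
\end{proof}

\subsection{Flatness}\label{FS}
The Fr\'echet-Stein property now reduces to commutative algebra.

\begin{thm}
Each $A_n$ is Noetherian and flat over $A_{n+1}$. Hence $\Uqcap$ is a Fr\'echet-Stein algebra.
\end{thm}

\begin{proof}
Filter $A_n$ by the $\pi^a\widehat{B_n}$, $a\in\Z$, and let $t$ be the symbol of $\pi$. Then $\gr A_n=k[P][Y_1,\dots,Y_{2N}][t^{\pm1}]$, so $A_n$ is Noetherian by \ref{coad}(iii).

Let $z_j=\pi^{w_j}y_j$ be the generators of $B_{n+1}$, with images $Z_j$ in $B_{n+1}/\pi B_{n+1}$. Let $C$ be the closure of the ring $B_{n+1}$ in $A_n$. As $z^{\br}=\pi^{w\cdot\br}y^{\br}$ tends to $0$ in $A_n$, the ring $C$ consists of all series $\sum_{\br}z^{\br}h_{\br}$ with arbitrary, uniquely determined, coefficients $h_{\br}\in\widehat{R[P]}$. The series with $h_{\br}\to0$ form $\widehat{B_{n+1}}$. We apply \ref{coad}(iv) to each of the inclusions $\widehat{B_{n+1}}\subset C\subset A_n$.

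For the first, use the $\pi$-adic filtrations. Both rings are $\pi$-adically complete and torsion-free. Reducing coefficients gives a surjection $C\to k[P][[Z]]$ with kernel $\pi C$. It is multiplicative on the dense subring $B_{n+1}$, and it is continuous from the topology of $A_n$ to the $(Z)$-adic topology, so it is a ring homomorphism. The graded map is therefore $k[P][Z][t]\to k[P][[Z]][t]$, a flat map of Noetherian rings.

For the second, give $C$ the filtration induced from $A_n$, for which it is complete. Then
$$
\gr C=k[P][t,\,t^{w_1}Y_1,\dots,t^{w_{2N}}Y_{2N}]
$$
is Noetherian, and $\gr A_n=(\gr C)[t^{-1}]$ is flat over it.

So $A_n$ is flat over $\widehat{B_{n+1}}$, and hence over $A_{n+1}=\widehat{B_{n+1}}[1/\pi]$. The transition maps have dense image because $U_q$ is dense in every $A_n$.
\end{proof}

\section{The equivalence between $\Of$ and $\hat{\Of}$}

\subsection{The two categories}\label{cats}
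For a $U_q$-module $V$ and $\lambda\in P$, put
$$
V_\lambda=\{v\in V:K_\mu v=q^{\langle\lambda,\mu\rangle}v\text{ for all }\mu\in P\}.
$$
As $q$ is not a root of unity, the sum $V^{\sss}=\bigoplus_{\lambda\in P}V_\lambda$ is direct. It is a $U_q$-submodule of $V$. We call $V$ \emph{bounded above} if its weights lie in a finite union of sets $\lambda-Q^+$. We call $v\in V$ \emph{$U_q^+$-finite} if $\dim_LU_q^+v<\infty$.

\begin{definition}[{\cite[Section 5.3]{Dupre}}]
The category $\Of$ consists of the finitely generated $U_q$-modules $M$ such that $M=M^{\sss}$ and all vectors of $M$ are $U_q^+$-finite. The category $\hat{\Of}$ consists of the coadmissible $\Uqcap$-modules $\M$ which are bounded above, have finite dimensional weight spaces, and in which every element is the sum of a convergent series $\sum_{\lambda\in P}m_\lambda$ with $m_\lambda\in\M_\lambda$. Both are full subcategories of the respective module categories.
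\end{definition}

In a module which is bounded above, every weight vector is killed by all monomials in the $E$'s of large height, and so is $U_q^+$-finite. On the other hand, a module generated by finitely many $U_q^+$-finite weight vectors has the form $U_q^-W$, where $W$ is spanned by finitely many weight vectors. It is then bounded above and lies in $\Of$. Every object of $\Of$ is generated in this way.

\subsection{Uniqueness of weight expansions}\label{unique}
For $a\geq1$ and any $b\in\Z$, the Gaussian binomial coefficient
$$
\binom{b}{a}_t=\prod_{j=1}^a\frac{t^{b+1-j}-1}{t^j-1}
$$
lies in $\Z[t^{\pm1}]$. This classical fact is all we need to separate the weights.

\begin{lem}
Let $V$ be an $L$-Banach space on which $U_q^0$ acts by continuous operators. If $v_\lambda\in V_\lambda$ and $\sum_{\lambda\in P}v_\lambda$ converges to $0$, then every $v_\lambda$ is $0$.
\end{lem}

\begin{proof}
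Put $f_a(t,X)=\prod_{0<|j|\leq a}(X-t^j)/(1-t^j)$. For $s\in\Z$ we have
$$
f_a(t,t^s)=(-1)^at^{a(a+1)/2}\binom{s-1}{a}_t\binom{s+a}{a}_t\in\Z[t^{\pm1}].
$$
This is $1$ for $s=0$, and $0$ for $0<|s|\leq a$. Fix $\nu\in P$ and let
$$
e_a=\prod_{i=1}^{\ell}f_a(q_i,\,q_i^{-\nu_i}K_{\alpha_i})\in U_q^0.
$$
It acts on $V_\lambda$ by the scalar $\prod_if_a(q_i,q_i^{\lambda_i-\nu_i})$, which lies in $R$. The scalar is $1$ for $\lambda=\nu$, and is $0$ for every other $\lambda$ in the box $X_a=\{\lambda:|\lambda_i-\nu_i|\leq a\text{ for all }i\}$. Applying $e_a$ to $\sum v_\lambda=0$ gives $\norm{v_\nu}\leq\sup_{\lambda\notin X_a}\norm{v_\lambda}$, and the right hand side tends to $0$ as $a\to\infty$.
\end{proof}

\subsection{Completing an object of $\Of$}\label{completion}
Next we compute extension of scalars at one Banach level.

\begin{lem}
Let $M\in\Of$. Then the $M_\lambda$ are finite dimensional, $M$ embeds in $A_n\otimes_{U_q}M$, and every element of $A_n\otimes_{U_q}M$ is the sum of a convergent series $\sum m_\lambda$ with $m_\lambda\in M_\lambda$. Moreover $(A_n\otimes_{U_q}M)^{\sss}=M$.
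\end{lem}

\begin{proof}
Choose weight vectors $v_1,\dots,v_s$ generating $M$, and write $M=U_q^s/J$ accordingly. The submodule $A_nJ\subseteq A_n^s$ is closed by \ref{coad}(i), so it is the closure of $J$. Hence $A_n\otimes_{U_q}M=A_n^s/A_nJ$ is the Hausdorff completion of $M$ for the quotient seminorm, whose unit ball is $\Lambda=\sum_iB_nv_i$.

The $R$-module $\Lambda$ is spanned by the weight vectors $y^{\br}v_i$. Each $y^{\br}$ is a multiple of a monomial in the $F$'s times a monomial in the $E$'s. Only finitely many monomials in the $E$'s fail to kill $v_i$, and only finitely many monomials in the $F$'s have any given weight. So $\Lambda=\bigoplus_\lambda\Lambda_\lambda$, where $\Lambda_\lambda$ spans $M_\lambda$ over $L$ and is finitely generated, hence free, over $R$. Thus $M_\lambda$ is finite dimensional, and the seminorm is a norm satisfying $\norm{\sum m_\lambda}=\max\norm{m_\lambda}$. The completion of $M$ therefore consists of the series $\sum m_\lambda$ with $m_\lambda\in M_\lambda$ tending to $0$.

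Finally, if such a series has weight $\nu$, then it equals $m_\nu$ by Lemma \ref{unique}.
\end{proof}

\subsection{Recognising a completion}\label{Banach}
The following converse is the key step.

\begin{prop}
Let $V$ be a finitely generated $A_n$-module whose $U_q^+$-finite weight vectors span a dense subspace. Then $V^{\sss}\in\Of$, and the natural map $A_n\otimes_{U_q}V^{\sss}\to V$ is an isomorphism.
\end{prop}

\begin{proof}
The $A_n$-submodule generated by these vectors is dense and closed, so it is $V$. Since $V$ is finitely generated, finitely many of them already generate $V$. By \ref{cats}, these generate a $U_q$-submodule $M\subseteq V$ which lies in $\Of$.

The map $A_n\otimes_{U_q}M\to V$ is surjective and continuous. By Lemma \ref{completion}, an element of its kernel has the form $\sum m_\lambda$ with $m_\lambda\in M_\lambda\subseteq V_\lambda$. The same series then converges to $0$ in $V$, so all the $m_\lambda$ vanish by Lemma \ref{unique}. Hence the map is an isomorphism, and $V^{\sss}=M$ by Lemma \ref{completion}.
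\end{proof}

\subsection{Passing to the limit}\label{main}
For $M\in\Of$, write $\wideparen{M}=\Uqcap\otimes_{U_q}M$.

\begin{thm}
The functors $M\mapsto\wideparen{M}$ and $\M\mapsto\M^{\sss}$ are mutually quasi-inverse equivalences between $\Of$ and $\hat{\Of}$. Furthermore, a coadmissible $\Uqcap$-module lies in $\hat{\Of}$ if and only if its $U_q^+$-finite weight vectors span a dense subspace.
\end{thm}

\begin{proof}
Weight spaces are defined by linear equations, so for any coadmissible $\M$ we have
\begin{equation}\label{lim}
\M_\lambda=\varprojlim_n\,(\M^{(n)})_\lambda.
\end{equation}

Let $M\in\Of$. It is finitely presented because $U_q$ is Noetherian. By \ref{coad}(ii), $\wideparen{M}$ is coadmissible and equal to $\varprojlim A_n\otimes_{U_q}M$. Lemma \ref{completion} and \eqref{lim} show that the natural map $M\to(\wideparen{M})^{\sss}$ is an isomorphism. In particular $\wideparen{M}$ is bounded above and has finite dimensional weight spaces. An element of $\wideparen{M}$ has an expansion $\sum m_\lambda$, with $m_\lambda\in M_\lambda$, at each level $n$. The transition maps are continuous, so the terms are independent of $n$ by Lemma \ref{unique}. The series therefore converges to the given element in $\wideparen{M}$. Thus $\wideparen{M}\in\hat{\Of}$.

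Now let $\M$ be a coadmissible module whose $U_q^+$-finite weight vectors span a dense subspace. By \ref{cats}, this holds for every object of $\hat{\Of}$. The image of $\M$ in $\M^{(n)}$ is dense, so Proposition \ref{Banach} applies to $\M^{(n)}$. It shows that $M^{(n)}:=(\M^{(n)})^{\sss}$ lies in $\Of$ and that $\M^{(n)}\cong A_n\otimes_{U_q}M^{(n)}$. Using this at level $n+1$, we obtain
$$
\M^{(n)}\cong A_n\otimes_{A_{n+1}}\M^{(n+1)}\cong A_n\otimes_{U_q}M^{(n+1)}.
$$
Taking weight spaces, Lemma \ref{completion} shows that the transition map $M^{(n+1)}\to M^{(n)}$ is bijective. By \eqref{lim}, the projection $\M^{\sss}\to M^{(n)}$ is then bijective for every $n$, and so $\M^{\sss}\in\Of$.

The natural map $\Uqcap\otimes_{U_q}\M^{\sss}\to\M$ is thus a map of coadmissible modules. At level $n$ it is the isomorphism $A_n\otimes_{U_q}M^{(n)}\to\M^{(n)}$, so it is an isomorphism. In particular $\M\in\hat{\Of}$ by the first part of the proof, and both assertions follow.
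\end{proof}

\begin{remark}
The functor $M\mapsto\wideparen{M}$ is exact as a functor from $\Of$ to all $\Uqcap$-modules. Indeed it is right exact, and it preserves injections because it acts termwise on the unique expansions $\sum m_\lambda$. The finite length of the objects of $\hat{\Of}$ and the classification of its simple objects, which are intermediate steps in \cite{Dupre}, are now inherited from $\Of$.
\end{remark}

\end{document}
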